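# Tight Prior-Independent Auctions for Heterogeneous Bidders with Many Items

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a seller who faces bidders with independent, regular, non-identical value distributions and knows nothing about these distributions. No truthful mechanism approximates the optimal revenue in this setting. Guruganesh, Mehta, Wang and Wang (SODA 2024) therefore proposed an either-or target: earn a $1/\alpha$ fraction of the optimal revenue, or earn $\tau$ times the VCG revenue. They proved that $\alpha=\Theta(\ln\tau)$ is optimal for one item and achieved $\alpha=O(\ln(k\tau)\ln k)$ for $k$ identical items. They asked whether the loss due to $k$ can be reduced to a constant. We settle this question. For every $\tau\ge2$ the optimal ratio lies between $\ln(k\tau)+\ln\ln(k\tau)-2$ and $\ln(k\tau)+18\ln\ln(k\tau)+O(1)$. The leading constant is new even for one item. Our guarantee also holds for subadditive bidders with independent regular item values, under any downward-closed constraint with at most $k$ winners, and against the optimal Bayesian incentive compatible revenue. Finally, we convert any universally truthful $\gamma$-approximation of welfare into a mechanism with $\alpha=O(\gamma\ln(2k\tau\gamma))$.

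## 1 Introduction

Myerson's optimal auction [21] is built from the bidders' value distributions, which a seller often does not know. A *prior-independent* mechanism does not use these distributions, but it is still compared with the optimal auction that does [9]. Such mechanisms work well for identically distributed bidders, because each bid is a sample from the distribution of every other bidder.

Real bidders are rarely identical. An advertising auction, for example, may include both a global brand and a local shop. A bid then says little about the other bidders' distributions, and no truthful mechanism guarantees any fixed fraction of the optimal revenue. Guruganesh et al. [15] showed that a useful guarantee survives. A mechanism can approximate the optimal revenue on every instance except those on which it earns many times the revenue of the VCG auction. Formally, for a parameter $\tau$ of the seller's choice,

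$$\mathrm{REV}\ \ge\ \min\Bigl\{\frac{\mathrm{OPT}}{\alpha},\ \tau\cdot\mathrm{VCG}\Bigr\},$$

where all three revenues are expectations over the unknown distributions.

The best $\alpha$ was known up to a constant factor for one item, and the case of several items was left open. We determine it up to a lower-order term. We also show that the same ratio can be achieved for multi-dimensional bidders.

### 1.1 Paper Overview

**Most Relevant Related Work.** For one item and regular distributions, Guruganesh et al. [15] achieve $\alpha=O(\ln\tau)$ and prove that $\alpha\ge0.4\ln\tau$ is necessary. For $k$ identical items and unit-demand bidders, they limit the supply at random and obtain $\alpha=O(\ln(k\tau)\ln k)$. This is worse than their single-item bound by a factor of up to $\ln^2k$, and they ask whether that factor can be made constant. To our knowledge, their bounds have not been improved.

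Micali and Valiant [20] study revenue in combinatorial auctions without priors. They add to each VCG price a random fraction of the optimal welfare of the other bidders. On every valuation profile, this earns a logarithmic fraction of the optimal welfare without the strongest bidder, and they show that such a loss is necessary.

Deng et al. [7] study buyers who commit to a reported distribution and maximize ex-ante utility. They charge ex-ante fees of the same form, with multipliers that may exceed one, and obtain an either-or guarantee with respect to welfare and VCG revenue. Their mechanisms take distributions as input, so they do not apply when bidders submit only bids.

Our mechanism uses the fee of [20] with multipliers above one, as in [7]. Our contributions are its analysis against the Bayesian optimum and a matching impossibility result.

**Summary of Main Results.** Our main result is the following guarantee.

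> **Theorem (Informal).** Suppose that at most $k$ bidders can win, and that the bidders are subadditive over independent items with regular values. For every $\tau\ge2$, a prior-independent, universally truthful mechanism earns at least
> $$\min\Bigl\{\frac{\mathrm{OPT}}{\ln(k\tau)+18\ln\ln(k\tau)+O(1)},\ \tau\cdot\mathrm{VCG}\Bigr\}.$$

This covers $k$ identical items, all downward-closed single-parameter environments, and combinatorial auctions with $k=\min\{n,m\}$. We know of no earlier guarantee of this form for multi-dimensional bidders. The ratio is optimal up to its second-order term, already for identical items.

> **Theorem (Informal).** For $k$ identical items, more than $k$ bidders and $\tau\ge2$, every truthful mechanism that guarantees $\min\{\mathrm{OPT}/\alpha,\ \tau\cdot\mathrm{VCG}\}$ on regular instances has
> $$\alpha\ \ge\ \ln(k\tau)+\ln\ln(k\tau)-2.$$

Together these theorems answer the question of [15]. To first order, selling $k$ items adds $\ln k$ to the single-item ratio. For fixed $\tau$, the multiplicative loss is $\Theta(\ln k)$, so it improves on $\ln^2k$ but cannot be constant. The loss is bounded exactly when $\ln k=O(\ln\tau)$.

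Running VCG may be intractable for combinatorial valuations. Our last result allows any truthful approximation in its place.

> **Theorem (Informal).** Every universally truthful $\gamma$-approximation of welfare yields a prior-independent mechanism with $\alpha=O(\gamma\ln(2k\tau\gamma))$, which calls it $O(n\gamma)$ times.

Short proofs and proof sketches appear in the main text. The appendices contain all remaining proofs.

**Outline of Technical Approach.** Let $W$ be the optimal welfare of the realized profile. Let $B$ be the smallest optimal welfare that remains after one bidder is removed. With fee multipliers up to $T$, the mechanism earns about $\min\{W,TB\}/\ln(kT)$ on every profile. Also, $B$ is at least the VCG revenue.

The difficulty is that this gives the expectation of a minimum, whereas the target is a minimum of expectations. Rare profiles can carry much of either benchmark, and $\mathbb E[W]$ can be infinite. Without regularity the target is unattainable [15]. To obtain the right leading constant, we must also lose only a factor $1+o(1)$ against $\mathrm{OPT}$.

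We bridge this gap in three steps. First, a stopping argument of Hoffmann-Jørgensen [18] shows that the welfare of any submarket has polynomial tail bounds on both sides of a single scale. We derive corresponding bounds for $B$. Second, we show that $\mathrm{OPT}$ is at most $1+O(\delta)$ times the expected welfare truncated at $3/\delta^2$ times its scale. Third, we distinguish two cases. If removing any one bidder does not reduce the scale too much, then $TB$ almost always exceeds the truncation level, and we recover $\mathrm{OPT}$. Otherwise one fixed bidder dominates, and her fee earns a large multiple of $\mathbb E[B]$. The single-item analysis in [15] makes a related case distinction using order statistics.

For the impossibility result, we integrate over deterministic profiles with a symmetric, scale-free version of the equal-revenue measure. Under this measure no truthful mechanism earns more than VCG, apart from a boundary term. A single inequality then captures both the dependence on $k$ and the dependence on $\tau$.

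### 1.2 Further Related Literature

For identically distributed bidders, the theorem of Bulow and Klemperer [5] implies that the second-price auction is approximately optimal. Dhangwatnotai et al. [9] extend such guarantees to markets in which each distribution is shared by at least two bidders. Sharper single-item ratios appear in [1, 2, 11, 17], and Babaioff et al. [4] give recent multi-unit results. Prior-independent mechanisms for unit-demand and additive bidders [8, 13] also rely on shared distributions. Hartline [16] surveys the area.

Prior-free auctions are evaluated profile by profile. Goldberg et al. [12] use equal-revenue distributions to prove impossibility results in that model, and Theorem 2 follows this method.

With known priors, simple mechanisms for subadditive valuations over independent items were studied by Rubinstein and Weinberg [22] and by Cai and Zhao [6]. We adopt their valuation model. Our bound on $\mathrm{OPT}$ uses the core–tail decomposition of Li and Yao [19]. It treats the tail by an approximate version of the marginal mechanism argument of Hart and Nisan [14], as in [22]. We prove the form that we need in full.

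## 2 Model and Preliminary

### 2.1 Prior-independent mechanism design

There are $n\ge2$ bidders and $m$ kinds of items. An *environment* is a public, nonempty family $\mathcal X$ of allocations $(S_1,\dots,S_n)$ with $S_i\subseteq[m]$. The bundles need not be disjoint. We assume that replacing any bundle by $\emptyset$ preserves feasibility, and that each allocation has at most $k\ge1$ nonempty bundles. In the case of *$k$ identical items*, $m=1$ and any $k$ bidders can be served.

For a finite nonnegative random variable $V$, let $\nu(q)=\inf\{x\ge0:\Pr[V>x]\le q\}$. We call $V$ *regular* if its revenue curve $q\,\nu(q)$ is concave on $(0,1)$. As in [15], point masses are regular.

**Definition 1 (Regular instance).** A regular instance consists of mutually independent random variables $t_{ij}$, for $i\in[n]$ and $j\in[m]$, and finite valuations $v_i(S)=v_i(t_i,S)$ such that:

1. $v_i(S)$ depends only on $(t_{ij})_{j\in S}$, and $v_i(\emptyset)=0$;
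2. $v_i$ is monotone and subadditive for every type $t_i$;
3. each single-item value $V_{ij}=v_i(\{j\})$ is regular.

For $m=1$, this says only that the bidders' values are independent and regular.

A prior-independent mechanism maps reported valuations to an allocation and payments. It may depend on $\mathcal X$, but not on the instance. It is *universally truthful* if it is a distribution over deterministic mechanisms that are dominant-strategy truthful, are individually rational, and charge nonnegative payments. It is *truthful in expectation* if, for all reports of the others, truthful reporting maximizes a bidder's expected utility and makes it nonnegative. Our mechanisms satisfy the first notion, and our impossibility result applies to the second.

For a valuation profile $v$, define

$$W=\max_{S\in\mathcal X}\sum_{l}v_l(S_l),\qquad W_{-i}=\max_{S\in\mathcal X}\sum_{l\ne i}v_l(S_l),\qquad B=\min_iW_{-i}.$$

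The VCG mechanism chooses an optimal allocation by a fixed tie-breaking rule. If bidder $i$ obtains value $w_i$, she pays $s_i=W_{-i}-\sum_{l\ne i}w_l\in[0,w_i]$. As observed in [7], $\sum_ls_l\le s_i+\sum_{l\ne i}w_l=W_{-i}$ for every $i$. Hence the VCG revenue is at most $B$ on every profile.

### 2.2 Performance measurement

Fix an instance. Let $\mathrm{OPT}$ be the supremum of the expected revenue over all Bayesian incentive compatible, interim individually rational mechanisms. For $m=1$, this is Myerson's revenue. Let $\mathrm{VCG}$ be the expected revenue of VCG, so that

$$\mathrm{VCG}\le\mathbb E[B].\tag{1}$$

**Definition 2.** A prior-independent mechanism is an *$(\alpha,\tau)$-approximation* if its expected revenue satisfies $\mathrm{REV}\ge\min\{\mathrm{OPT}/\alpha,\ \tau\cdot\mathrm{VCG}\}$ on every regular instance.

### 2.3 Tail bounds

Fix a regular instance. Let $P$ be the set of pairs $(i,j)$ such that some feasible allocation gives item $j$ to bidder $i$. Let $P_i\subseteq P$ be the pairs of bidder $i$. For $A\subseteq P$, define

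$$f(A)=\max_{S\in\mathcal X}\sum_iv_i\bigl(\{j\in S_i:(i,j)\in A\}\bigr).$$

The random function $f$ is monotone and subadditive, and $f(A)$ depends only on $(t_e)_{e\in A}$. Moreover,

$$f(\emptyset)=0,\qquad f(\{e\})=V_e,\qquad f(P)=W,\qquad f(P\setminus P_i)=W_{-i}.$$

We write $A^y=\{e\in A:V_e\le y\}$. The *scale* of a nonnegative random variable $Y$ is

$$\|Y\|=\sup_{x>0}\,x\Pr[Y>x].$$

We use regularity only through the odds $o_e(x)=\Pr[V_e>x]/\Pr[V_e\le x]$. The following standard property is essentially the quasi-regularity condition of Feng and Jin [10].

**Lemma 1.** If $0<x\le y$ and $\Pr[V_e\le x]>0$, then $y\,o_e(y)\le x\,o_e(x)$.

The next lemma is the subadditive form of the inequality of Hoffmann-Jørgensen [18].

**Lemma 2.** For every fixed $A\subseteq P$, all $x,y\ge0$ and every integer $r\ge1$,
$$\Pr\bigl[f(A^y)>rx+(r-1)y\bigr]\le\Pr[f(A)>x]^r.$$

The scale bounds the upper tail by definition. For welfare, it also bounds the lower tail.

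**Lemma 3.** Let $Y=f(A)$ for a fixed $A\subseteq P$. Then $\|Y\|<\infty$, and for every $a>0$,
$$\Pr[Y\le a]^2\cdot\|Y\|\le100a.$$
In particular, if $\|Y\|>0$, then $\Pr[Y>\|Y\|/400]\ge1/2$.

The variable $B$ needs a separate argument, because the removed bidder depends on the profile.

**Lemma 4.** Let $M=\|W\|$ and $\mu=\min_i\|W_{-i}\|$, and suppose that $\mu>0$. For all $x>0$,
$$\Pr[B>x]\le\frac{4M\mu}{x^2}\qquad\text{and}\qquad\Pr[B\le x]\le8\Bigl(\frac x\mu\Bigr)^{1/4}.$$

## 3 Main Results: The Optimal Trade-off

### 3.1 Mechanisms with random fees

We define the fees for a general base mechanism, since Section 4 needs this generality. The construction is the ex-post counterpart of the threshold augmentation in [7].

**Definition 3.** Fix $\varepsilon\in(0,1)$ and $T\ge1$, and put $Z=1+\ln(kT/\varepsilon)$. Let $\mathcal A$ be a universally truthful mechanism. For each bidder $i$, let $r_i\ge0$ be a *reference value* computed from the other bidders' reports, possibly at random. The *fee mechanism* proceeds as follows.

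1. Draw a multiplier $a$. It equals $0$ with probability $1/Z$, and its remaining mass has density $1/(Za)$ on $[\varepsilon/k,T]$.
2. Run $\mathcal A$ on all reports. Let $w_i$ be bidder $i$'s reported value for her bundle, and let $s_i$ be her payment.
3. If $w_i-s_i\ge ar_i$, bidder $i$ receives her bundle and pays $s_i+ar_i$. Otherwise she receives nothing and pays nothing.

We write $\mathcal M_{\varepsilon,T}$ for the case in which $\mathcal A$ is VCG and $r_i=W_{-i}$.

**Lemma 5.** The fee mechanism is feasible and universally truthful. Given $w_i$, $s_i$ and $r_i$, the expected payment of bidder $i$ is at least

$$\frac1Z\Bigl(\min\{w_i,Tr_i\}-\frac{\varepsilon r_i}{k}\Bigr)^+.\tag{2}$$

*Proof.* Removing bundles preserves feasibility. Fix all random choices and the reports of the other bidders. This fixes the fee $ar_i$. Let $u_i=w_i-s_i\ge0$ be the utility of truthful reporting in $\mathcal A$. In the fee mechanism, truthful reporting gives $\max\{u_i-ar_i,0\}$. Any other report gives either $0$ or at most $u_i-ar_i$. This proves truthfulness and individual rationality.

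The atom at $a=0$ contributes $s_i/Z$ to the expected payment. The fees contribute

$$\int_{\varepsilon/k}^Tar_i\,\mathbf 1[ar_i\le u_i]\,\frac{da}{Za}=\frac1Z\Bigl(\min\{u_i,Tr_i\}-\frac{\varepsilon r_i}k\Bigr)^+.$$

Since $s_i\ge0$ and $s_i+\min\{u_i,Tr_i\}\ge\min\{w_i,Tr_i\}$, the bound (2) follows. ∎

**Lemma 6.** On every profile, the expected revenue of $\mathcal M_{\varepsilon,T}$ is at least $\frac{1-\varepsilon}{Z}\min\{W,TB\}$.

*Proof.* If $w_i\le TW_{-i}$ for all $i$, sum (2) over the at most $k$ winners. Since $W_{-i}\le W$, the sum is at least $(W-\varepsilon W)/Z$. Otherwise, a bidder with $w_i>TW_{-i}$ pays at least $(T-\varepsilon/k)W_{-i}/Z\ge(1-\varepsilon)TB/Z$ in expectation. ∎

### 3.2 Lower bound on revenue

We first compare the optimal revenue with truncated welfare. The loss tends to zero as the truncation level grows, and it does not depend on $n$, $m$ or $\mathcal X$.

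**Lemma 7.** There is an absolute constant $C_1$ such that, for every regular instance and every $\delta\in(0,1/2]$,
$$\mathrm{OPT}\le(1+C_1\delta)\;\mathbb E\bigl[\min\{W,\ 3\|W\|/\delta^2\}\bigr].$$

*Sketch of Proof.* Put $\theta=\|W\|/\delta^2$. With probability at least $1-\delta^2$, no single-item value exceeds $\theta$. Bidders with no such value pay at most their welfare. A bidder with such a value is nearly single-dimensional, because her other items are worth little in comparison. By Lemma 1, these bidders pay about $\theta$ each on average, even if their expected values are infinite. The truncated welfare is at least $\theta$ whenever such a bidder appears, so it covers these payments too.

The next proposition turns the expectation of a minimum into a minimum of expectations.

**Proposition 1.** There is an absolute constant $C$ such that, for every regular instance, every $\delta\in(0,1/2]$ and every $T\ge C\delta^{-14}$,
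$$\mathbb E\bigl[\min\{W,TB\}\bigr]\ \ge\ \min\Bigl\{\frac{\mathrm{OPT}}{1+C\delta},\ \ \frac{\delta^{14}\,T}{C\ln T}\,\mathbb E[B]\Bigr\}.$$

*Sketch of Proof.* Let $M$ and $\mu$ be as in Lemma 4, and let $K$ be a large constant times $\delta^{-14}$. If $T\mu\ge KM$, then $TB$ rarely falls below $3M/\delta^2$, and Lemma 7 gives the first term.

If $T\mu<KM$, let bidder $i$ attain $\mu$. With constant probability her own value is $\Omega(M)$, independently of $W_{-i}$. The left side is then at least a constant times $T\,\mathbb E[\min\{W_{-i},\Omega(M/T)\}]$. By the quadratic tail bound on $B$, this truncated expectation is within a factor $O(K\ln T)$ of $\mathbb E[B]$. This gives the second term.

**Theorem 1.** There is an absolute constant $c_0$ with the following property. For every $k\ge1$ and $\tau\ge1$, there are $\varepsilon$ and $T$ such that, in every environment with at most $k$ winners and on every regular instance, $\mathcal M_{\varepsilon,T}$ earns

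$$\mathrm{REV}\ge\min\Bigl\{\frac{\mathrm{OPT}}{\alpha},\ \tau\,\mathbb E[B]\Bigr\},\qquad\alpha=\ln(k\tau)+18\ln\bigl(1+\ln(k\tau)\bigr)+c_0.$$

In particular, $\mathcal M_{\varepsilon,T}$ is a universally truthful $(\alpha,\tau)$-approximation.

*Proof.* Let $\ell=\ell_0+\ln(k\tau)$, where $\ell_0$ is a large absolute constant. Set $\varepsilon=\delta=1/\ell$ and $T=\tau\ell^{17}$. Then $Z=1+\ln(k\tau)+18\ln\ell$. For large enough $\ell_0$, we have $\ell\ge\max\{2,8C\}$, $T\ge C\delta^{-14}$ and $\ln T\le Z\le2\ell$. Lemma 6 and Proposition 1 give

$$\mathrm{REV}\ge\frac{1-1/\ell}{Z}\min\Bigl\{\frac{\mathrm{OPT}}{1+C/\ell},\ \frac{\tau\ell^3}{C\ln T}\,\mathbb E[B]\Bigr\}.$$

The overall coefficient of $\mathbb E[B]$ is at least $\tau\ell/(8C)\ge\tau$. The term $\mathrm{OPT}$ is divided by $Z(1+C/\ell)/(1-1/\ell)$, which is $Z+O(1)$ because $Z\le2\ell$. Finally, $\ln\ell\le\ln\ell_0+\ln(1+\ln(k\tau))$. The last claim follows from (1) and Lemma 5. ∎

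### 3.3 Upper bound on revenue

We now show that no mechanism has a better leading term. The proof uses only point masses.

**Theorem 2.** Consider $k$ identical items and $n\ge k+1$ bidders, and let $\tau>1$. Every $(\alpha,\tau)$-approximation that is truthful in expectation satisfies $\alpha\ge1$ and

$$\alpha-\ln\alpha\ \ge\ \ln\bigl(k(\tau-1)\min\{1,\tau-1\}\bigr)-\tfrac15.$$

In particular, if $\tau\ge2$, then $\alpha\ge\ln(k\tau)+\ln\ln(k\tau)-2$.

*Sketch of Proof.* Give each profile of $k+1$ positive values the weight $(\min_iv_i)^k\prod_iv_i^{-2}$. Under this weight, the ratios of the $k$ larger values to the smallest are independent equal-revenue variables $Y_1,\dots,Y_k$. The payment identity shows that no truthful mechanism has larger weighted revenue than VCG, apart from a boundary term. Hence

$$\mathbb E\bigl[\min\{Y_1+\dots+Y_k,\ \alpha\tau k\}\bigr]\le\alpha k.$$

A second-moment estimate turns this inequality into the stated bound.

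**Corollary 1.** For $k$ identical items, $n>k$ bidders and $\tau\ge2$, let $\alpha^*$ be the infimum of the ratios $\alpha$ for which an $(\alpha,\tau)$-approximation exists. Under either notion of truthfulness, as $k\tau\to\infty$,
$$\alpha^*=\ln(k\tau)+\Theta(\ln\ln(k\tau)).$$

Theorem 2 also shows that $\alpha\ge\ln k-O(1)$ for every fixed $\tau>1$. Thus the logarithmic cost arises even when the target exceeds the VCG revenue by a small fixed percentage.

## 4 Generalization: Approximate Welfare Maximization

Proposition 1 is a statement about instances and does not refer to a mechanism. It therefore applies to any mechanism that earns a fraction of $\min\{W,TB\}$ on every profile. This lets us replace VCG by an approximation.

**Theorem 3.** Fix an environment with at most $k$ winners, and a class of valuations that contains the zero valuation. Let $\mathcal A$ be universally truthful on this class, with expected welfare at least $W/\gamma$ on every profile, where $\gamma\ge1$. For every $\tau\ge1$, there is a universally truthful, prior-independent mechanism that earns

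$$\mathrm{REV}\ge\min\Bigl\{\frac{\mathrm{OPT}}{O(\gamma\ln(2k\tau\gamma))},\ \tau\,\mathbb E[B]\Bigr\}$$

on every regular instance with valuations in the class. It makes $O(n\gamma)$ calls to $\mathcal A$, and $n$ further value queries per call.

*Sketch of Proof.* We use the fee mechanism with base $\mathcal A$. The reference value $r_i$ is the best welfare found in $\lceil2\gamma\rceil$ runs of $\mathcal A$ without bidder $i$. With probability at least $1/2$, it is within a factor $2\gamma$ of $W_{-i}$. Widening the range of multipliers absorbs this error at a logarithmic cost. The revenue on each profile is then a fraction of $\min\{W,T'B\}$ for a suitable $T'$, and Proposition 1 applies.

Assadi, Kesselheim and Singla [3] give a universally truthful mechanism for combinatorial auctions with subadditive bidders. It obtains an $O((\log\log m)^3)$-approximation of welfare in expectation, using polynomially many demand and value queries. With this base mechanism, Theorem 3 gives $\alpha=O((\log\log m)^3\log(m\tau))$ with polynomially many such queries.

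## 5 Conclusion

The optimal either-or ratio for $k$ identical items and heterogeneous regular bidders is $(1+o(1))\ln(k\tau)$. This resolves the question of Guruganesh et al. The same ratio is achievable for subadditive bidders under general feasibility constraints, using VCG with a random fee.

We have not determined the coefficient of $\ln\ln(k\tau)$, which our bounds place between $1$ and $18$. Our additive constant is large, and we have not tried to optimize it. It would also be interesting to know whether polynomially many demand queries suffice for a ratio of $O(\ln(k\tau))$ with subadditive bidders.

## A Missing Proofs in Section 2

### A.1 Proof of Lemma 1

Let $R(q)=q\,\nu(q)$ be the revenue curve of $V_e$. It is concave and nonnegative. So for $0<q<q'<s<1$ we have $R(q')\ge\frac{s-q'}{s-q}R(q)$. Letting $s\to1$ shows that $R(q)/(1-q)$ is nondecreasing. Concavity also makes $\nu$ continuous on $(0,1)$.

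Write $q_x=\Pr[V_e>x]$ and $q_y=\Pr[V_e>y]$. The claim is trivial if $q_y=0$, so assume that $0<q_y\le q_x<1$. By definition, $\nu(q_x)\le x$. Also $\nu(q)\ge y$ for every $q<q_y$, so $\nu(q_y)\ge y$ by continuity. Therefore

$$y\,o_e(y)\le\frac{R(q_y)}{1-q_y}\le\frac{R(q_x)}{1-q_x}\le x\,o_e(x).\qquad∎$$

### A.2 Proof of Lemma 2

We use induction on $r$, for all sets $A$ at once. The case $r=1$ follows from monotonicity.

Let $r\ge2$, and fix an order on $A$. Let $\mathcal E_e$ be the event that $e$ is the first element with $f((A_{\le e})^y)>x$. These events are disjoint, and their union is $\{f(A^y)>x\}$. On $\mathcal E_e$ we have $V_e\le y$, so subadditivity gives $f((A_{\le e})^y)\le x+y$. If in addition $f(A^y)>rx+(r-1)y$, then

$$f((A_{>e})^y)>(r-1)x+(r-2)y.$$

This event is independent of $\mathcal E_e$. By the induction hypothesis and monotonicity, its probability is at most $\Pr[f(A)>x]^{r-1}$. Summing over $e$ proves the lemma. ∎

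### A.3 Proof of Lemma 3

Fix $a>0$ with $p=\Pr[Y\le a]>0$. We show that $\|Y\|\le b$, where $b=100a/p^2$. Such an $a$ exists because $Y$ is finite, so this also proves that $\|Y\|<\infty$.

Since $Y\ge V_e$ for each $e\in A$, independence gives $\prod_{e\in A}\Pr[V_e\le a]\ge p$. Hence

$$\sum_{e\in A}o_e(a)\le\prod_{e\in A}(1+o_e(a))\le\frac1p.$$

By Lemma 1 and a union bound, $\Pr[A^y\ne A]\le a/(py)$ for all $y\ge a$. Write $g(x)=\Pr[Y>x]$. Lemma 2 yields

$$g\bigl(rx+(r-1)y\bigr)\le g(x)^r+\frac a{py}\qquad(y\ge a).\tag{3}$$

First take $x=a$, $y=20a/p$ and $r=\lceil3/p\rceil\le4/p$. Then $rx+(r-1)y\le84a/p^2\le b$, so

$$g(b)\le(1-p)^r+\tfrac1{20}\le e^{-3}+\tfrac1{20}\le\tfrac1{10}.$$

Next we show that $g(3^sb)\le3^{-s}/10$ for all integers $s\ge0$. If this holds for $s$, then (3) with $r=2$ and $x=y=3^sb$ gives

$$g(3^{s+1}b)\le\frac{9^{-s}}{100}+\frac{3^{-s}}{100}\le\frac{3^{-(s+1)}}{10}.$$

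Thus $xg(x)\le3b/10$ whenever $3^sb\le x<3^{s+1}b$. Also $xg(x)\le b$ for $x<b$. Hence $\|Y\|\le b$. The last claim of the lemma is the case $a=\|Y\|/400$. ∎

### A.4 Proof of Lemma 4

**Upper tail.** Number the bidders so that $\|W_{-1}\|=\mu$. Write $P_{\le i}$, $P_{<i}$ and $P_{>i}$ for the corresponding unions of the sets $P_l$. Let $\mathcal E_i$ be the event that $i$ is the first index with $f(P_{\le i})>x/2$. These events partition $\{W>x/2\}$, which contains $\{B>x\}$.

If $\mathcal E_i$ occurs and $B>x$, then

$$x<W_{-i}\le f(P_{<i})+f(P_{>i})\le x/2+f(P_{>i}).$$

The variable $f(P_{>i})$ is independent of $\mathcal E_i$ and is at most $W_{-1}$. Therefore

$$\Pr[B>x]\le\Pr[W>x/2]\,\Pr[W_{-1}>x/2]\le\frac{4M\mu}{x^2}.$$

**Lower tail.** Let $X_i=f(P_i)$ and $Q_i=\Pr[X_i>x]$. Renumber the bidders so that $Q_1$ is the largest of these probabilities. Define

$$\mathcal G=\{W_{-1}\le2x,\ \text{and } X_l\le x\text{ for all }l\ne1\},\qquad g=\Pr[\mathcal G].$$

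For $i\ne1$, let $\mathcal D_i$ be the event $f(P\setminus(P_1\cup P_i))\le x$. Subadditivity and monotonicity give

$$\mathcal D_i\cap\{X_i\le x\}\subseteq\mathcal G,\qquad\{W_{-i}\le x\}\subseteq\mathcal D_i\cap\{X_1\le x\}.\tag{4}$$

The event $\mathcal D_i$ is independent of $X_1$ and of $X_i$. Hence

$$\Pr[W_{-i}\le x]\le\Pr[\mathcal D_i](1-Q_1)\le\Pr[\mathcal D_i](1-Q_i)\le g.$$

Suppose that $B\le x$ but $\mathcal G$ fails. Then $W_{-i}\le x$ for some $i$. We have $i\ne1$, because $W_{-1}\le x$ implies $\mathcal G$. By (4), we also have $X_i>x$. Since $X_i$ and $W_{-i}$ are independent,

$$\Pr[B\le x]\le g+g\sum_{i\ne1}Q_i.$$

If $g=0$, we are done. Otherwise we use $g\le\prod_{i\ne1}(1-Q_i)\le\exp(-\sum_{i\ne1}Q_i)$ to obtain

$$\Pr[B\le x]\le g\bigl(1+\ln(1/g)\bigr)\le2\sqrt g.$$

By Lemma 3, $g\le\Pr[W_{-1}\le2x]\le(200x/\mu)^{1/2}$. The claim follows because $2\cdot200^{1/4}<8$. ∎

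## B Missing Proofs in Section 3

### B.1 Proof of Lemma 7

Let $M=\|W\|$. If $M=0$, then $W=0$ almost surely and $\mathrm{OPT}=0$. Assume that $M>0$, and define

$$\theta=M/\delta^2,\qquad H=\mathbb E[\min\{W,3\theta\}],\qquad U=\mathbb E[f(P^\theta)],$$

$$\rho=\Pr[P^\theta\ne P],\qquad\sigma=\sum_{e\in P}o_e(\theta).$$

Since $\rho\le\Pr[W>\theta]$, we have $\theta\rho\le M$ and $\rho\le\delta^2\le1/4$. It follows that

$$\sigma\le\prod_{e\in P}(1+o_e(\theta))-1=\frac\rho{1-\rho}\le2\delta^2,\qquad\theta\sigma\le\theta\rho+2\delta^2M.\tag{5}$$

Lemma 3 gives

$$H\ge M/800.\tag{6}$$

Fix a Bayesian incentive compatible, interim individually rational mechanism. Let $p_i(t_i)$ be the interim payment of bidder $i$. The proof has three steps.

**Step (A): payments of bidders with a large value.** For $e=(i,j)\in P$, let $\mathcal F_e$ be the event that $V_e>\theta$ and that $e$ maximizes $V_{e'}$ over $e'\in P_i$, with ties broken by index. Put

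$$L_e=f(P_i\setminus\{e\}),\qquad Y_e=\max\bigl(\{\theta\}\cup\{V_{e'}:e'\in P_i\setminus\{e\}\}\bigr).$$

Condition on all coordinates of $t_i$ except $t_e$. This fixes $L_e$ and $Y_e$. For a type $t$ with these fixed coordinates, let $\pi(t)$ be the interim probability that bidder $i$ receives item $j$ when she reports $t$. For $x\ge0$, define

$$\phi(x)=\max\Bigl\{0,\ \sup_{t'}\bigl(x\,\pi(t')-p_i(t')\bigr)\Bigr\},$$

where $t'$ ranges over the same set of types.

Every feasible bundle $S_i$ satisfies

$$V_e\,\mathbf 1[j\in S_i]\le v_i(S_i)\le V_e\,\mathbf 1[j\in S_i]+L_e.$$

Consider a true type $t$ whose value for item $j$ is $V$. Bidders are independent, so the distribution of her outcome depends only on her report. By the left inequality, incentive compatibility and individual rationality, her interim utility is at least $\phi(V)$. By the right inequality, it is at most $V\pi(t)-p_i(t)+L_e$. In particular, $\phi$ is finite.

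Set $\lambda=1+\delta$. Since $\lambda V\pi(t)-p_i(t)\le\phi(\lambda V)$,

$$\delta\,p_i(t)=\bigl(\lambda V\pi(t)-p_i(t)\bigr)-\lambda\bigl(V\pi(t)-p_i(t)\bigr)\le\phi(\lambda V)-\lambda\phi(V)+\lambda L_e.$$

The function $\phi$ is nonnegative, convex, nondecreasing and $1$-Lipschitz. Hence $\phi(x)=\phi(0)+\int(x-z)^+\,d\eta(z)$ for a measure $\eta$ on $[0,\infty)$ of mass at most $1$. We also have

$$(\lambda V-z)^+-\lambda(V-z)^+\le\delta z\,\mathbf 1[\lambda V>z].$$

Since $\phi(0)\ge0$, we obtain

$$p_i(t)\le\int z\,\mathbf 1[V>z/\lambda]\,d\eta(z)+\frac\lambda\delta L_e.\tag{7}$$

We integrate (7) over $\mathcal F_e$. For the first term, put $x=\max\{\theta,z/\lambda\}$. Lemma 1 gives

$$z\Pr[V_e>x]\le\lambda x\,o_e(x)\le\lambda\theta\,o_e(\theta).$$

For the second term, $\mathcal F_e$ requires both $V_e>\theta$ and $V_e\ge Y_e$. Its conditional probability is therefore at most $\theta\,o_e(\theta)/Y_e$. This is immediate if $Y_e=\theta$. If $Y_e>\theta$, it follows from Lemma 1 by letting $y$ increase to $Y_e$. Removing the conditioning,

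$$\mathbb E[p_i\mathbf 1_{\mathcal F_e}]\le\lambda\theta\,o_e(\theta)+\frac\lambda\delta\,o_e(\theta)\,\mathbb E\Bigl[\frac{\theta L_e}{Y_e}\Bigr].$$

By subadditivity, $L_e\le f(P^\theta)+Y_e\,|P\setminus P^\theta|$. Since $Y_e\ge\theta$ and $\mathbb E|P\setminus P^\theta|\le\sigma$, the last expectation is at most $U+\theta\sigma$. By (5), $\lambda\sigma/\delta\le3\delta$. Summing over $e$ gives

$$\sum_i\sum_{e\in P_i}\mathbb E[p_i\mathbf 1_{\mathcal F_e}]\le(1+\delta)\theta\sigma+3\delta(U+\theta\sigma).\tag{8}$$

**Step (B): payments of the remaining bidders.** For each $i$, the events $\mathcal F_e$ with $e\in P_i$ partition the event $P_i\not\subseteq P^\theta$. In any feasible allocation, the bidders with $P_i\subseteq P^\theta$ have total value at most $f(P^\theta)$. The event $P_i\subseteq P^\theta$ depends only on $t_i$. So interim individual rationality bounds the expected total payment of these bidders by $U$. Adding (8) and taking the supremum over mechanisms,

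$$\mathrm{OPT}\le(1+4\delta)(U+\theta\sigma).\tag{9}$$

**Step (C): comparison with truncated welfare.** Lemma 2 gives $\Pr[f(P^\theta)>2x+\theta]\le(M/x)^2$. Hence

$$\mathbb E\bigl[(f(P^\theta)-3\theta)^+\bigr]\le2\int_\theta^\infty\frac{M^2}{x^2}\,dx=2\delta^2M.$$

We split the expectation of $\min\{f(P^\theta),3\theta\}$ into two parts.

- If $P^\theta=P$, then $f(P^\theta)=W$. On the complementary event, $\min\{W,3\theta\}\ge\theta$. So the event $P^\theta=P$ contributes at most $H-\theta\rho$.
- If $V_e>\theta$, then $f(P^\theta)\le f(P\setminus\{e\})$. The latter is independent of $V_e$ and is at most $W$. Summing over $e$, the event $P^\theta\ne P$ contributes at most $\sigma H$.

Thus $U\le H-\theta\rho+\sigma H+2\delta^2M$. By (5) and (6),

$$U+\theta\sigma\le(1+2\delta^2)H+4\delta^2M\le(1+3202\,\delta^2)H.$$

Together with (9) and $\delta\le1/2$, this proves the lemma. ∎

### B.2 Proof of Proposition 1

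Let $G=\mathbb E[\min\{W,TB\}]$, $M=\|W\|$ and $\mu=\min_i\|W_{-i}\|$. If $\mu=0$, then $B=0$ almost surely and the claim is trivial. So assume that $0<\mu\le M$.

Let $K=K_0\delta^{-14}$, where the absolute constant $K_0$ satisfies $24(3/K_0)^{1/4}\le1/800$. We take $C\ge3200K_0$, so that $T\ge3200K$.

**Case (A): $T\mu\ge KM$.** Put $\Lambda=3M/\delta^2$ and $H=\mathbb E[\min\{W,\Lambda\}]$. By Lemma 4,

$$\Pr[TB\le\Lambda]\le8\Bigl(\frac{3M}{\delta^2T\mu}\Bigr)^{1/4}\le8(3/K_0)^{1/4}\delta^3.$$

So $\Lambda\Pr[TB\le\Lambda]\le\delta M/800$, which is at most $\delta H$ by (6). On every profile,

$$\min\{W,TB\}\ge\min\{W,\Lambda\}-\Lambda\,\mathbf 1[TB\le\Lambda].$$

Taking expectations and applying Lemma 7,

$$G\ge(1-\delta)H\ge\frac{1-\delta}{1+C_1\delta}\,\mathrm{OPT}\ge\frac{\mathrm{OPT}}{1+C\delta}$$

for large enough $C$.

**Case (B): $T\mu<KM$.** Then $\mu<M/3200$. Choose $i$ with $\|W_{-i}\|=\mu$, and put $X=f(P_i)$ and $h=M/800$.

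Lemma 3 gives $\Pr[W>2h]\ge1/2$. Also $\Pr[W_{-i}>h]\le\mu/h\le1/4$. Since $W\le X+W_{-i}$, it follows that $\Pr[X>h]\ge1/4$.

When $X>h$, we have $W>h$ and $W_{-l}>h$ for every $l\ne i$. In that event, $\min\{W,TB\}\ge\min\{h,TW_{-i}\}$. Since $X$ and $W_{-i}$ are independent,

$$G\ge\frac{TJ}4,\qquad\text{where }J=\mathbb E\bigl[\min\{W_{-i},h/T\}\bigr].\tag{10}$$

The case assumption gives $h/T>\mu/(800K)$, and Lemma 3 gives $\Pr[W_{-i}>\mu/400]\ge1/2$. Therefore

$$J\ge\frac{\mu}{1600K}.\tag{11}$$

We split $\mathbb E[B]=\int_0^\infty\Pr[B>x]\,dx$ at $h/T$ and at $M$. We use $B\le W_{-i}$ on the first two ranges and Lemma 4 on the third:

$$\mathbb E[B]\le J+\int_{h/T}^M\frac\mu x\,dx+\int_M^\infty\frac{4M\mu}{x^2}\,dx=J+\mu\ln(800T)+4\mu.$$

By (11), this is at most $C_2KJ\ln T$ for an absolute constant $C_2$. Now (10) gives

$$G\ge\frac{\delta^{14}\,T}{4C_2K_0\ln T}\,\mathbb E[B].$$

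Taking $C\ge4C_2K_0$ completes the proof. ∎

### B.3 Proof of Theorem 2

Fix the values of bidders $k+2,\dots,n$ at zero. By individual rationality, their expected payments are at most zero. Let $p_i(v)$ be the expected payment of bidder $i$ when the first $k+1$ values are $v\in(0,\infty)^{k+1}$.

The point mass at $v$ is a regular instance. Its optimal revenue is the sum of the $k$ largest values, and its VCG revenue is $k\min_iv_i$.

For $N>1$, define the weight

$$\omega(v)=\mathbf 1\bigl[1\le\min_iv_i\le N\bigr]\,\bigl(\min_iv_i\bigr)^k\prod_{i=1}^{k+1}v_i^{-2}.$$

Let $Y_1,\dots,Y_k$ be independent with density $y^{-2}$ on $[1,\infty)$, and let $S=\sum_iY_i$.

**Step (A): the revenue that the guarantee requires.** There are $k+1$ choices for the lowest bidder, and ties have measure zero. Write the lowest value as $s$ and the other values as $sy_1,\dots,sy_k$. In these coordinates,

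$$\omega(v)\,dv=s^{-2}\,ds\prod_{i=1}^ky_i^{-2}\,dy_i,\qquad s\in[1,N],\ y_i\ge1.$$

The guarantee requires revenue at least $s\min\{\sum_iy_i/\alpha,\ \tau k\}$. Therefore

$$\int\sum_{i=1}^{k+1}p_i(v)\,\omega(v)\,dv\ \ge\ (k+1)\ln N\cdot\mathbb E\bigl[\min\{S/\alpha,\tau k\}\bigr].\tag{12}$$

**Step (B): the revenue that truthfulness allows.** Fix $i$ and the other $k$ values $v_{-i}$. By Myerson's payment identity [21] and individual rationality at value zero, there is a measure $\eta$ on $[0,\infty)$ of mass at most $1$ such that

$$p_i(v_i,v_{-i})\le\int z\,\mathbf 1[z\le v_i]\,d\eta(z).$$

Here $\eta$ is the Stieltjes measure of the bidder's monotone allocation probability. Since $z\int_z^\infty v_i^{-2}\,dv_i=1$ for $z>0$, we get

$$\int_0^\infty p_i(v)^+\,v_i^{-2}\,dv_i\le1.$$

Let $r$ be the smallest coordinate of $v_{-i}$. Then $\omega(v)\le\mathbf 1[r\ge1]\min\{r,N\}^k\prod_lv_l^{-2}$. Integrating first over $v_i$ and then over $v_{-i}$,

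$$\int p_i(v)\,\omega(v)\,dv\le\mathbb E\bigl[\min\{Y_1,\dots,Y_k,N\}^k\bigr]=1+k\ln N.$$

The equality holds because $\Pr[(\min_iY_i)^k>x]=1/x$ for $x\ge1$.

We sum over $i$, compare with (12), divide by $(k+1)\ln N$ and let $N\to\infty$. This gives

$$\mathbb E\bigl[\min\{S,\alpha\tau k\}\bigr]\le\alpha k.\tag{13}$$

**Step (C): solving the inequality.** Since $S\ge k$ and $\tau>1$, inequality (13) forces $\alpha\ge1$. Put

$$c=\tfrac12\min\{1,\tau-1\},\qquad y=e^{\alpha+c-1}\ge1,\qquad S'=\sum_i\min\{Y_i,y\}.$$

We have $\mathbb E[\min\{Y_i,y\}]=1+\ln y$ and $\mathbb E[\min\{Y_i,y\}^2]=2y-1$. Hence $\mathbb E[S']=k(\alpha+c)$ and $\mathrm{Var}(S')\le2ky$. Let

$$\Delta=\alpha\tau k-\mathbb E[S']=k\bigl(\alpha(\tau-1)-c\bigr)\ge\tfrac12\alpha k(\tau-1).$$

Every real $z$ satisfies $(z-\Delta)^+\le z^2/(4\Delta)$. We apply this to $z=S'-\mathbb E[S']$ and use (13):

$$\alpha k\ge\mathbb E\bigl[\min\{S',\alpha\tau k\}\bigr]\ge k(\alpha+c)-\frac{2ky}{4\Delta}.$$

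So $y\ge2c\Delta\ge c\,\alpha k(\tau-1)$. Taking logarithms,

$$\alpha-\ln\alpha\ge\ln\bigl(k(\tau-1)\min\{1,\tau-1\}\bigr)+1-c-\ln2.$$

Since $1-c-\ln2\ge\frac12-\ln2>-\frac15$, the first bound follows.

If $\tau\ge2$, then $\tau-1\ge\tau/2$, so $\alpha-\ln\alpha\ge\ln(k\tau)-1$. Since $\alpha\ge1$, this gives $2\alpha\ge\alpha+1\ge\ln(k\tau)$. Hence $\ln\alpha\ge\ln\ln(k\tau)-1$, and $\alpha\ge\ln(k\tau)+\ln\ln(k\tau)-2$. ∎

## C Missing Proofs in Section 4

### C.1 Proof of Theorem 3

Let $N=C_3k\tau\gamma$ for a large absolute constant $C_3\ge4$, and put $T'=N^2\ge2\gamma$. We use the fee mechanism with base $\mathcal A$, $\varepsilon=1/(2\gamma)$ and $T=2\gamma T'$. Thus

$$Z=1+\ln(4\gamma^2kT')\le4\ln N.$$

To compute $r_i$, replace $v_i$ by the zero valuation and run $\mathcal A$ independently $\lceil2\gamma\rceil$ times. Let $r_i$ be the largest welfare found. This value does not depend on bidder $i$'s report, so the mechanism is universally truthful by Lemma 5.

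Each of these runs has welfare at most $W_{-i}$, with mean at least $W_{-i}/\gamma$. It therefore reaches $W_{-i}/(2\gamma)$ with probability at least $1/(2\gamma)$. Hence $W_{-i}/(2\gamma)\le r_i\le W_{-i}$ with probability at least $1-1/e\ge1/2$, independently of the main run of $\mathcal A$. By (2), the expected revenue on a fixed profile is at least $\Gamma/(2Z)$, where

$$\Gamma=\sum_i\mathbb E\Bigl[\bigl(\min\{w_i,T'W_{-i}\}-\varepsilon W_{-i}/k\bigr)^+\Bigr]$$

and the expectation is over the main run.

**Case (A): $W\le T'B$.** Then $w_i\le T'W_{-i}$ for every $i$. Summing over the at most $k$ winners of the main run gives

$$\Gamma\ge\frac W\gamma-\varepsilon W=\frac W{2\gamma}.$$

**Case (B): $W>T'B$.** Choose $i$ with $W_{-i}=B$. The other bidders obtain total value at most $B\le W/(2\gamma)$, so $\mathbb E[w_i]\ge W/(2\gamma)$. Since $w_i\le W$ and $T'B<W$, we have $\min\{w_i,T'B\}\ge w_iT'B/W$. The term of bidder $i$ alone gives

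$$\Gamma\ge\frac{T'B}{2\gamma}-\frac B{2\gamma}\ge\frac{T'B}{4\gamma}.$$

In both cases, the expected revenue on the profile is at least $\min\{W,T'B\}/(8\gamma Z)$.

We now take expectations over the instance and apply Proposition 1 with $\delta=1/2$ and $T'$ in place of $T$. This is allowed when $C_3$ is large. For an absolute constant $C_4$ that does not depend on $C_3$,

$$\mathrm{REV}\ge\min\Bigl\{\frac{\mathrm{OPT}}{C_4\gamma\ln N},\ \ \frac{N^2}{C_4\gamma\ln^2N}\,\mathbb E[B]\Bigr\}.$$

We have $N\ge\gamma\tau$, and $N\ge C_4\ln^2N$ once $C_3$ is large enough. So the second term is at least $\tau\,\mathbb E[B]$. Finally, $\ln N=O(\ln(2k\tau\gamma))$. ∎
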